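# Distributionally Robust Inventory Control with Lead Times: Exact Solutions under Martingale Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** **Problem definition:** Explicit robust policies for martingale demand are known for a single stock point with immediate replenishment. We study supply chains with arbitrary lead times. With lost sales or several suppliers, such systems have no known explicit optimal policy even for independent demand with a known distribution. **Methodology/results:** We solve the minimax problem exactly for serial and assembly systems with lost sales, over any finite or discounted infinite horizon. Two scalar recursions give the optimal cost, an optimal policy, and a worst-case demand law. The policy observes only sales. The proof replaces dynamic programming by an inequality that holds on every demand path. For lost-sales supply trees with alternative sources, backlogged serial and assembly systems, and backlogged multi-sourcing, we determine the minimax cost up to an additive constant independent of the horizon and give a policy attaining it. The same formula holds when a variance bound replaces the support bound. **Managerial implications:** In serial and assembly systems, observing lost demand has no worst-case value. With lost sales, the lead times and holding costs of a supply route affect the long-run cost through a single exposure index.

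**Key words:** distributionally robust optimization; lost sales; lead times; multi-echelon inventory; dual sourcing; martingale demand

## 1. Introduction

A firm that launches a product or opens a service station must commit stock well before it sees demand. It has little history from which to estimate a demand process, and customers who find no stock often leave no record. It therefore needs a replenishment policy that tolerates lead times, serial dependence, and censored data at once.

Xin and Goldberg (2022) proposed an ambiguity set suited to this situation. Demand may be any process on $[0,U]$ satisfying
$$
\mathbb E[D_t\mid D_1,\ldots,D_{t-1}]=D_{t-1},\qquad D_0:=\mu .
$$
They solved the resulting minimax problem for one stock point with zero lead time. Leng et al. (2026) added automatic recovery, motivated by battery swapping, and named lead times as a direction for future work. Both papers compute a two-dimensional value function by backward induction. With lead times and lost sales, the state also contains every outstanding order, so its dimension grows with the lead time.

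We show that the problem can still be solved, without computing the value function. We construct a policy that raises its sales target only after meeting it, so that it runs short a limited number of times. The cost of this policy is bounded on every path by a linear function of demand at deterministic times and at stopping times. Optional stopping evaluates the bound for all martingales simultaneously, and an explicit martingale shows that no policy does better.

The paper has three contributions.

- **Exact solution with lead times.** For serial and assembly systems with lost sales, we give the minimax cost and a saddle point explicitly (Theorem 1). To our knowledge, this is the first exact solution of a distributionally robust lost-sales model with arbitrary lead times, even for one stage.

- **Censoring is costless.** The optimal policy uses sales data alone, yet it is optimal among policies that observe all demand.

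- **Several sources, backlogging, and variance information.** One formula gives the minimax cost, up to a bounded additive error, for a wider class that includes the classical dual-sourcing and Clark–Scarf systems (Theorem 2). It also covers unbounded martingales with a given mean and a variance bound.

Section 2 discusses earlier work and Section 3 sets up the model. Sections 4 and 5 contain the results, Section 6 gives an example, and Section 7 concludes. The proofs are in the Online Appendix.

**Notations:** We write $[n]:=\{1,\ldots,n\}$ and $(z)_+:=\max\{z,0\}$. Periods are numbered chronologically. For a sequence $(x_j)$ and a finite index set $J$, let $x(J):=\sum_{j\in J}x_j$.

## 2. Related Literature

Our work connects inventory theory with lead times to robust inventory control.

### 2.1 Inventory Systems with Lead Times

With backlogging and independent demand, echelon base-stock policies are optimal in serial and assembly systems (Clark and Scarf 1960, Rosling 1989). With lost sales, the optimal order depends on the whole pipeline (Karlin and Scarf 1958). Zipkin (2008) and Huh and Janakiraman (2010) establish structural properties for single-stage and serial systems. Simple policies are asymptotically optimal for long lead times under lost sales (Goldberg et al. 2016) and dual sourcing (Xin and Goldberg 2018). Constant-factor guarantees are also available (Levi et al. 2008; see Tong and Xu 2026 for recent results). These papers take the demand law as known.

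### 2.2 Robust Inventory Control

Scarf (1958) solved the newsvendor problem with mean and variance information, and Shapiro (2012) treated independent demands with known mean and support. Lead times and networks have been studied with deterministic uncertainty sets (Bertsimas and Thiele 2006). In that framework, Sun and Van Mieghem (2019) solve a rolling-horizon dual-sourcing model. Jiang et al. (2026) derive a distributionally robust dual-sourcing approximation for independent demand.

The closest papers are Xin and Goldberg (2022) and Leng et al. (2026). The former discovered that, at zero lead time, the worst martingale rises until it either reaches $U$ or drops permanently to zero. They also found the long-horizon limit in that case. Our lower bounds use laws of this form.

Our upper bounds follow a different route and borrow several tools. Charging a unit its entire future holding cost when it is ordered is a variant of the marginal accounting of Levi et al. (2007). Deriving martingale bounds from pathwise inequalities follows Acciaio et al. (2013), and controlling martingale variation by entropy appears in Neyman (2013). One lower bound uses the unit–customer decomposition (Muharremoglu and Tsitsiklis 2008). Raising a target only after it has been met resembles the slow-start rule of Jacobson (1988).

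## 3. Model Formulation

### 3.1 Supply trees and demand information

A *supply tree* consists of finitely many stock points and processes. Process $i$ takes one unit from each of its input stock points and delivers one unit to its output stock point. It has a nonnegative integer lead time and a unit cost $c_i\ge0$. A process without inputs is an outside supplier.

One stock point, the *store*, faces demand. Every other stock point is an input of exactly one process, and every stock point is the output of at least one. The resulting graph is a tree rooted at the store. Stock cannot be discarded.

A *route* is a set of processes obtained by selecting one process for the store and, recursively, one for each input of a selected process. The tree is *single-sourced* if it has only one route. Single-stage, serial, and assembly systems are single-sourced.

Let $L_i$ be the total lead time from the start of process $i$ to the store, and put $d_i:=L_i+1$ and $\bar d:=\max_i d_i$. We date each order by the first selling period it can serve. Thus $o_{i,t}\ge0$, for $t\in[T]$, is the quantity that process $i$ starts in calendar period $t-L_i$. It may depend on $D_1,\ldots,D_{t-d_i}$ and on independent randomization. The system starts empty, and orders with $t\le L_i$ are placed before the selling season.

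Write $O_{i,t}:=\sum_{u\le t}o_{i,u}$, and write $i\to k$ if process $i$ supplies stock point $k$. Feasibility requires
$$
\sum_{i'\to k}O_{i',t}\ge O_{i,t}\qquad\text{for every input $k$ of process $i$.}\tag{1}
$$
The difference between the two sides is the idle stock at $k$ on date $t$. Unmet demand is lost, so sales $s_t$ and cumulative sales $Z_t$ satisfy
$$
s_t=\min\Big\{D_t,\ \sum_{i\to\text{store}}O_{i,t}-Z_{t-1}\Big\},\qquad Z_t=Z_{t-1}+s_t,\qquad Z_0=0.
$$

A lost sale costs $b$. Each stock point pays a linear holding cost on each date in $[T]$, at rate $h$ for the store. The echelon rate $e_i$ is the holding rate at the output of process $i$ minus the sum of the rates at its inputs. The echelon rates on any route sum to $h$.

Given a discount factor $\gamma\in(0,1]$, let $w_t:=\gamma^{t-1}$ for $t\le T$ and $w_t:=0$ for $t>T$. We allow $T=\infty$ if $\gamma<1$. The total cost is
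$$
C=\sum_{t=1}^Tw_t\Big[b(D_t-s_t)+\sum_i(c_io_{i,t}+e_iO_{i,t})-hZ_t\Big].\tag{2}
$$
Let $\mathcal{MAR}(\mu)$ be the set of martingale laws on $[0,U]^T$ with $D_0=\mu$. The robust problem is
$$
\mathcal J:=\inf_\pi\ \sup_{\mathbb P\in\mathcal{MAR}(\mu)}\mathbb E_{\mathbb P}[C^\pi].
$$

**Assumption 1.** $0<\mu<U$, $b>0$, all holding rates are positive, and $e_i\ge0$ for every $i$.

This assumption holds throughout. Its last part says that holding rates do not fall as value is added.

### 3.2 Marginal accounting and obsolescence laws

Put $W_t:=\sum_{u\ge t}w_u$ and $P_t:=bw_t+hW_t$. Exchanging sums in (2) gives
$$
C=\sum_{t=1}^T\Big[bw_tD_t+\sum_i(c_iw_t+e_iW_t)\,o_{i,t}-P_ts_t\Big].\tag{3}
$$
Each order is charged as if it were never sold, and a sale earns the credit $P_t$. These coefficients are nonincreasing in $t$. Hence $C$ is nondecreasing in each $O_{i,t}$ and nonincreasing in each $Z_t$.

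Take $1\ge S_1\ge S_2\ge\cdots\ge\mu/U$, and set $S_t:=1$ for $t\le0$. The *obsolescence law* $\mathbb P^S\in\mathcal{MAR}(\mu)$ is the law of
$$
D_t=\frac{\mu}{S_t}\,\mathbf 1\{\Upsilon\le S_t\},\qquad\Upsilon\sim\operatorname{Unif}(0,1).
$$
Demand follows the *surviving path* $(\mu/S_t)$ until it drops permanently to zero.

**Lemma 1.** *Under $\mathbb P^S$, every policy satisfies*
$$
\mathbb E[C]\ge\mu\sum_{t=1}^T\min\Big\{bw_t,\ \min_{\text{routes }r}\sum_{i\in r}\Big[c_iw_t+e_iW_t\Big(\frac{S_{t-d_i}}{S_t}-1\Big)\Big]\Big\}.
$$

## 4. Exact Solution for Serial and Assembly Systems

In this section the tree is single-sourced and $c_i=0$. The latter is the usual normalization (Veinott 1965). Unit costs with $c:=\sum_ic_i<b$ are accommodated by replacing $e_i$ with $e_i+(1-\gamma)c_i$, replacing $b$ with $b-c$, and adding $c\mu W_1$ to the value. This transformation is exact when $T=\infty$. For finite $T$ it is exact when leftover stock is salvaged at cost in period $T+1$.

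### 4.1 Two recursions and the ladder policy

The first recursion runs forward. Set $R_t:=1$ for $t\le0$ and
$$
R_t:=\frac{W_t}{P_t}\sum_ie_iR_{t-d_i},\qquad t\in[T].\tag{4}
$$
Let $\tau$ be the first $t\in[T]$ with $R_t\le\mu/U$, or $T+1$ if there is none. When $T=\infty$, $R_t$ decays geometrically, so $\tau$ is finite.

The second recursion runs backward. Set $x_t:=U$ for all $t\ge\tau$ and
$$
x_t:=\frac1{P_t}\sum_ie_iW_{t+d_i}\,x_{t+d_i},\qquad t=\tau-1,\ldots,1.\tag{5}
$$
We call $x_j$ the height of *rung* $j$. Equation (5) says that the credit from selling one rung exactly pays for the next round of orders.

The *ladder policy* keeps a record of booked sales $\hat s_t$ and authorized orders $\hat o_{i,t}$, with cumulative sums $\hat Z_t$ and $\hat O_{i,t}$. Initially $\hat o_{i,t}:=x_t$ for $t\le d_i$. In each period $t$ it proceeds as follows.

1. **Set a target.** Among the rungs in $[t]$ that have not been retired, select the rung $j$ of least height, breaking ties by least index. Put $\xi_t:=x_j$.
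2. **Book sales up to the target.** After sales are observed, put $\hat s_t:=\min\{\xi_t,\ Z_t-\hat Z_{t-1}\}$. Any further sales remain available for later booking.
3. **Authorize orders.** If $\hat s_t=\xi_t$, call the period a *hit*, retire rung $j$, and set $\hat o_{i,t+d_i}:=x_{j+d_i}$ for every $i$. Otherwise set $\hat o_{i,t+d_i}:=\hat s_t$ for every $i$.

Orders are executed as supply permits: $O_{i,t}$ is the minimum of $\hat O_{i',t}$ over $i'=i$ and all processes $i'$ upstream of $i$. This satisfies (1) and uses only sales through period $t-d_i$. Authorizations dated after $T$ are ignored.

On a finite horizon the heights need not be monotone, so the rungs need not be retired in order. Selecting the lowest rung ensures that every target is backed by stock.

**Lemma 2 (Availability).** *On every demand path, $\hat O_{i,t}\ge\hat Z_{t-1}+\xi_t$ for all $i$ and all $t\in[T]$.*

### 4.2 Minimax optimality

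Define
$$
A:=\sum_ie_i\sum_{t=1}^{d_i}W_tx_t,\qquad\delta_t:=P_t-\sum_ie_iW_{t+d_i}.
$$
Let $\theta_j$ be the period in which rung $j$ is retired. Set $D_{\theta_j}:=0$ if it is never retired.

**Proposition 1 (Pathwise bound).** *For every demand sequence in $[0,U]^T$, the ladder policy satisfies*
$$
C\le A+\sum_{j<\tau}\delta_jD_{\theta_j}-\sum_{t=1}^T(\delta_t-bw_t)D_t.\tag{6}
$$

Each $\theta_j$ is a stopping time, so $\mathbb E[D_{\theta_j}]\le\mu$ for every martingale. The resulting bound is exactly the minimax cost.

**Theorem 1 (Exact solution with arbitrary lead times).** *For every single-sourced supply tree with lost sales and $c_i=0$,*
$$
\mathcal J=b\mu\sum_{t=1}^{\tau-1}w_t+\sum_ie_i\sum_{t=\tau}^{\tau+L_i}W_t\,\big(UR_{t-d_i}-\mu\big).\tag{7}
$$
*The ladder policy has expected cost at most $\mathcal J$ under every law in $\mathcal{MAR}(\mu)$. Every policy has expected cost at least $\mathcal J$ under the obsolescence law with $S_t=\max\{R_t,\mu/U\}$. In particular, the minimax cost is unchanged if only sales can be observed.*

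The solution requires $O(\tau+\bar d)$ arithmetic operations per process. With one supplier, zero lead time, and $\gamma=1$, the problem is that of Xin and Goldberg (2022) with zero initial inventory, and Theorem 1 gives a new derivation of its value.

### 4.3 Closed forms for the infinite horizon

**Corollary 1.** *Let $T=\infty$.*

1. *The heights are nondecreasing and the rungs are retired in order. If $j-1$ hits precede period $t$, the authorized echelon position of process $i$ is*
$$
\hat O_{i,t+L_i}-\hat Z_{t-1}=x_j+\cdots+x_{j+L_i}.
$$
2. *For a single supplier with lead time $L$, put $d:=L+1$ and $\rho:=h/(h+(1-\gamma)b)$. Let $m\ge0$ be the least integer with $\rho^{m+1}\le\mu/U$. Then*
$$
x_t=U(\rho\gamma^d)^{(m+1-\lceil t/d\rceil)_+},\qquad
\mathcal J=b\mu\frac{1-\gamma^{md}}{1-\gamma}+\frac{h\gamma^{md}(1-\gamma^d)}{(1-\gamma)^2}\,(U\rho^m-\mu).
$$

The optimal policy is thus an echelon base-stock rule, applied to booked sales, whose levels depend only on the number of hits.

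## 5. Multiple Sources, Backlogging, and Variance Information

We now take $\gamma=1$ and finite $T$, and write $n_t:=T+1-t$. Unit costs are allowed again, with no salvage. In the *backlogging* variant, $Z_t$ is the minimum of cumulative demand and cumulative deliveries to the store. The term $b(D_t-s_t)$ in (2) then becomes $b(\sum_{u\le t}D_u-Z_t)$. We treat three settings:

- **(a)** lost sales in any supply tree in which some route has total unit cost below $b$;
- **(b)** backlogging in any single-sourced tree with $c_i=0$;
- **(c)** backlogging at one stock point with any number of suppliers.

We also consider a larger ambiguity set, consisting of all nonnegative martingales with $D_0=\mu$ and $\mathbb E[D_T^2]\le\mu U$. Denote its minimax cost by $\mathcal J^{\rm var}$. A variance bound $\sigma^2$ corresponds to $U=\mu+\sigma^2/\mu$.

### 5.1 The cost–exposure frontier

A *mode* $r$ is a way of handling one unit of demand. It has a cost $a_r$, and it commits process $i$ a number $d_{i,r}$ of periods before that demand is observed.

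- Under lost sales, each route is a mode, with $a_r$ equal to its total unit cost and $d_{i,r}=d_i$ on the route. Losing the sale is a further mode, with $a_r=b$.
- Under backlogging, a mode is a route together with a customer wait $\omega\in\{0,\ldots,\bar d\}$. Its cost is the route's total unit cost plus $b\omega$, and $d_{i,r}=(d_i-\omega)_+$ on the route.

Processes that a mode does not use have $d_{i,r}=0$. The *exposure* of mode $r$ is
$$
g_r:=\sum_ie_id_{i,r}.
$$
It is the holding cost per period that remains if a unit flow of demand suddenly ends. Minimizing over probability vectors $p$ on the modes, define
$$
\psi(g):=\min\Big\{\sum_rp_ra_r:\ \sum_rp_rg_r\le g\Big\},\qquad g\ge0.
$$
This function is convex, piecewise linear, nonincreasing, and nonconstant. Let $\lambda(g)$ be the negative of its right derivative. Then $\lambda$ is positive on an interval $[0,\bar g)$ and zero afterward. Hence a unique $\eta\in(0,\bar g)$ satisfies
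$$
\int_\eta^\infty\frac{\lambda(g)}{g}\,dg=\log\frac U\mu.\tag{8}
$$

### 5.2 A policy with a bounded optimality gap

The vertices of the graph of $\psi$ correspond to modes $r_0,\ldots,r_m$, whose exposures increase from $0$ to $\bar g$. Mode $r_0$ requires no advance commitment.

Put $G_t:=\eta T/n_t$, and draw one uniform seed $\zeta\in[0,1)$. If $g_{r_j}\le G_t<g_{r_{j+1}}$, the *scheduled mode* in period $t$ is $r_{j+1}$ when
$$
\zeta<\frac{G_t-g_{r_j}}{g_{r_{j+1}}-g_{r_j}},
$$
and $r_j$ otherwise. If $G_t\ge\bar g$, it is $r_m$. The schedule moves only toward greater exposure. Averaged over $\zeta$, its cost in period $t$ is $\psi(G_t)$ and its exposure is $\min\{G_t,\bar g\}$.

The *pull policy* operates mode $r$ as a line of cells $1,\ldots,N$, where $N:=\max_id_{i,r}$. Cell $k$ holds a mass $y_k$ of jobs at the start of a period. After demand $D$ is observed, set $\sigma_0:=0$ and compute
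$$
f_k:=\min\{y_k,(D-\sigma_{k-1})_+\},\qquad\sigma_k:=y_k-f_k,\qquad y_k':=\sigma_k+f_{k+1}.\tag{9}
$$
Here $f_k$ jobs leave cell $k$, $\sigma_k$ jobs stall there, and $y_k'$ is its content next period. In words, each cell tries to refill to the latest demand.

The $f_1$ jobs leaving cell 1 are assigned to current customers, and any remaining demand is handled in mode $r_0$. A job starts process $i$ at the beginning of its first period in cell $d_{i,r}$. Under backlogging, a customer assigned in period $t$ is served in period $t+\omega$, and the remaining processes of the route receive that date.

A line is *open* while its mode is scheduled, and we then use $y_{N+1}=\infty$ to compute the inflow $f_{N+1}$. Afterward it is *closed*, and $y_{N+1}=0$. A closed line that is empty at the start of a period is replaced by an empty line for the scheduled mode. The first line starts empty.

**Theorem 2 (Minimax cost up to a constant).** *In settings (a)–(c), there is a constant $K$, independent of $T$, such that*
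$$
\mu\psi(\eta)\,T-K\ \le\ \mathcal J\ \le\ \mathcal J^{\rm var}\ \le\ \mu\psi(\eta)\,T+K.
$$
*The pull policy achieves the upper bound. Its optimality gap is therefore at most $2K$ for both ambiguity sets and every horizon.*

Solving (8) gives the following formulas.

**Corollary 2.** *The common limit of $\mathcal J/T$ and $\mathcal J^{\rm var}/T$ is as follows.*

1. *For a single-sourced lost-sales system, with $c:=\sum_ic_i<b$ and $g:=\sum_ie_i(L_i+1)$, it is*
$$
\mu\big[b-(b-c)(\mu/U)^{g/(b-c)}\big].
$$
2. *For a single supplier with lead time $L$, zero unit cost, and backlogging, it is*
$$
(L+1)\,b\mu\big[1-(\mu/U)^{h/b}\big].
$$
3. *For dual sourcing with backlogging, suppose that $d_1<d_2$ and that $\kappa:=(c_1-c_2)/(d_2-d_1)$ lies in $(0,b)$. The limit is*
$$
\mu\big[c_2+(b-\kappa)(d_1-y)_++\kappa(d_2-y)\big],
$$
*where $y\in(0,d_2)$ solves $(b-\kappa)(\log(d_1/y))_++\kappa\log(d_2/y)=h\log(U/\mu)$.*

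For a single supplier, lead time therefore acts differently in the two shortage models. Under backlogging it multiplies the long-run cost by $L+1$. Under lost sales it has the effect of multiplying the holding rate by $L+1$.

## 6. Numerical Illustration

Consider one supplier with lost sales, $L=1$, $T=6$, $\gamma=h=1$, $b=2$, $c=0$, $U=14$, and $\mu=8$. Recursion (4) gives $(R_1,R_2,R_3)=(3/4,\,5/7,\,1/2)$, so $\tau=3$. Recursion (5) gives the heights $7,6,14,14,14,14$. The worst-case surviving path is $32/3,\ 56/5,\ 14,\ldots,14$, and
$$
\mathcal J=32+4(10.5-8)+3(10-8)=48.
$$
Never ordering costs 96. Starting with two orders of 14 and then replacing each sale costs 66. With zero lead time, the minimax cost would be 28.5.

The example also shows the role of the lowest-rung rule. If $D_1=6.5$, only $6.5$ units are on hand in period 2, which cannot support the unmet target of 7. The policy uses the target 6 and returns to the first rung after that target is met.

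## 7. Concluding Remarks

Under martingale ambiguity, lost-sales serial and assembly systems have an explicit minimax solution for arbitrary lead times, and the optimal policy needs only sales data. With several sources or backlogging, a cost–exposure frontier determines the minimax cost up to a constant.

The results have limits. Theorem 1 solves the problem from an empty start and does not identify optimal decisions at arbitrary pipeline states. The ladder policy protects the worst case but does not exploit demand that turns out to be benign. Theorem 2 leaves the bounded term undetermined. Capacity limits and the automatic recovery of Leng et al. (2026) are outside our model, and combining them with lead times remains open.

## References

Acciaio B, Beiglböck M, Penkner F, Schachermayer W, Temme J (2013) A trajectorial interpretation of Doob's martingale inequalities. *Annals of Applied Probability* 23(4):1494–1505.

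Bertsimas D, Thiele A (2006) A robust optimization approach to inventory theory. *Operations Research* 54(1):150–168.

Clark AJ, Scarf H (1960) Optimal policies for a multi-echelon inventory problem. *Management Science* 6(4):475–490.

Goldberg DA, Katz-Rogozhnikov DA, Lu Y, Sharma M, Squillante MS (2016) Asymptotic optimality of constant-order policies for lost sales inventory models with large lead times. *Mathematics of Operations Research* 41(3):898–913.

Huh WT, Janakiraman G (2010) On the optimal policy structure in serial inventory systems with lost sales. *Operations Research* 58(2):486–491.

Jacobson V (1988) Congestion avoidance and control. *Proceedings of ACM SIGCOMM*, 314–329.

Jiang et al. (2026) Dual sourcing made easy: Distributionally robust optimization of inventory systems under independent demand. As described in Tong and Xu (2026).

Karlin S, Scarf H (1958) Inventory models of the Arrow–Harris–Marschak type with time lag. *Studies in the Mathematical Theory of Inventory and Production* (Stanford University Press).

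Leng J, Long DZ, Ran L, Xie C (2026) Distributionally robust dynamic inventory control: Automatic recovery under martingale demand. arXiv:2611.04961.

Levi R, Janakiraman G, Nagarajan M (2008) A 2-approximation algorithm for stochastic inventory control models with lost sales. *Mathematics of Operations Research* 33(2):351–374.

Levi R, Pál M, Roundy RO, Shmoys DB (2007) Approximation algorithms for stochastic inventory control models. *Mathematics of Operations Research* 32(2):284–302.

Muharremoglu A, Tsitsiklis JN (2008) A single-unit decomposition approach to multiechelon inventory systems. *Operations Research* 56(5):1089–1103.

Neyman A (2013) The maximal variation of martingales of probabilities and repeated games with incomplete information. *Journal of Theoretical Probability* 26(2):557–567.

Rosling K (1989) Optimal inventory policies for assembly systems under random demands. *Operations Research* 37(4):565–579.

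Scarf H (1958) A min-max solution of an inventory problem. *Studies in the Mathematical Theory of Inventory and Production* (Stanford University Press).

Shapiro A (2012) Minimax and risk averse multistage stochastic programming. *European Journal of Operational Research* 219(3):719–726.

Sun J, Van Mieghem JA (2019) Robust dual sourcing inventory management: Optimality of capped dual index policies and smoothing. *Manufacturing & Service Operations Management* 21(4):912–931.

Tong W, Xu Y (2026) Improved asymptotic approximation guarantees for continuous-review lost-sales and dual-sourcing inventory models. arXiv:2611.24889.

Veinott AF (1965) Optimal policy for a multi-product, dynamic, nonstationary inventory problem. *Management Science* 12(3):206–222.

Xin L, Goldberg DA (2018) Asymptotic optimality of tailored base-surge policies in dual-sourcing inventory systems. *Management Science* 64(1):437–452.

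Xin L, Goldberg DA (2022) Distributionally robust inventory control when demand is a martingale. *Mathematics of Operations Research* 47(3):2387–2414.

Zipkin P (2008) On the structure of lost-sales inventory models. *Operations Research* 56(4):937–944.

---

# Online Appendix: Proofs

In every lower bound we condition on the policy's randomization, so the policy may be taken deterministic. A bar over an order or a sale denotes its value on the surviving path.

## EC.1. The Obsolescence Bound

**Proof of Lemma 1.** The order $o_{i,t}$ equals $\bar o_{i,t}$ whenever demand survives through period $t-d_i$. Thus $\mathbb E[o_{i,t}]\ge S_{t-d_i}\bar o_{i,t}$. Also $\mathbb E[s_t]=S_t\bar s_t$.

Put $k_{i,t}:=(c_iw_t+e_iW_t)S_{t-d_i}$. For each stock point $v$, define recursively from the leaves
$$
\pi_{v,t}:=\min_{i\to v}\Big\{k_{i,t}+\sum_{v'\text{ input of }i}\pi_{v',t}\Big\}.
$$
These prices are nonnegative and nonincreasing in $t$. Summation by parts therefore shows that a flow with larger cumulative sums has larger total price.

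We claim that the sum of $k_{i,t}\bar o_{i,t}$ over all dates and all processes upstream of $v$ is at least $\sum_t\pi_{v,t}\sum_{i\to v}\bar o_{i,t}$. Indeed, for $i\to v$ and an input $v'$ of $i$, induction and (1) bound the contribution upstream of $v'$ from below by $\sum_t\pi_{v',t}\bar o_{i,t}$. Adding $\sum_tk_{i,t}\bar o_{i,t}$ and summing over $i\to v$ proves the claim.

At the store, the price is $\pi_t=\min_r\sum_{i\in r}k_{i,t}$, and cumulative deliveries dominate cumulative sales. Using (3) and $0\le\bar s_t\le\mu/S_t$, we obtain
$$
\mathbb E[C]\ge\sum_t\big[bw_t\mu+(\pi_t-P_tS_t)\bar s_t\big]\ge\mu\sum_t\min\Big\{bw_t,\ \frac{\pi_t}{S_t}-hW_t\Big\}.
$$
The result follows from $\sum_{i\in r}e_i=h$ and $S_{t-d_i}\ge S_t$. ∎

## EC.2. The Exact Solution

For $t\in[T]$, let $n_t:=W_t/w_t$, which is nonincreasing. We use two further monotonicity facts:
$$
\frac{W_{t+d}}{P_t}=\frac{\big(n_t-\sum_{k=0}^{d-1}\gamma^k\big)_+}{b+hn_t}\quad\text{is nonincreasing in }t,\tag{EC.1}
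$$
$$
\delta_t=bw_t+\sum_ie_i(w_t+\cdots+w_{t+d_i-1})\quad\text{is positive and nonincreasing in }t.\tag{EC.2}
$$

**Proof of Lemma 2.** *Step 1: the selection rule minimizes total height.* Suppose that hits occur in periods $t_1<\cdots<t_n$ and retire the set $J^*$. We claim that
$$
x(J^*)\le x_{\beta_1}+\cdots+x_{\beta_n}\qquad\text{for all distinct indices with }\beta_q\le t_q.\tag{EC.3}
$$
Let $q$ be the first hit at which the rule retires a rung $j\ne\beta_q$. Rung $\beta_q$ was available then, so $x_j\le x_{\beta_q}$. If $j$ is not in the list $\beta$, replace $\beta_q$ by $j$. If $j=\beta_{q'}$ with $q'>q$, exchange the two entries, which is allowed because $\beta_q\le t_q<t_{q'}$. Neither change raises the sum, and repeating the argument proves (EC.3).

*Step 2: authorizations.* Fix $i$ and $t$. Put $d:=\min\{t,d_i\}$ and $u:=t-d+1$. Let $J$ be the set retired before period $u$, and let
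$$
B:=[d]\cup\{j+d:j\in J\}.
$$
A period without a hit adds the same amount to booked sales and to authorizations. Hence
$$
\hat O_{i,t}-\hat Z_{u-1}=x(B)-x(J).\tag{EC.4}
$$

*Step 3: targets.* Consider a hypothetical run of the selection rule with the same hits before $u$ and a hit in every period $u,\ldots,t$. At each time its retired set contains the actual retired set. To see this inductively, note that a rung selected in the actual run is either already retired in the hypothetical run or is selected there too.

The hypothetical targets are therefore at least the actual targets. If $J^*$ is the final hypothetical retired set, then
$$
\xi_u+\cdots+\xi_t\le x(J^*)-x(J).\tag{EC.5}
$$

Let $t_1<\cdots<t_{|J|+d}$ be the hypothetical hit times, and list $B$ in increasing order. For $q\le d$, its $q$th element is $q\le t_q$. For $q\le|J|$, the $q$th smallest element of $J$ is at most $t_q$, so element $q+d$ of $B$ is at most $t_q+d\le t_{q+d}$. Thus (EC.3) gives $x(J^*)\le x(B)$.

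Combining this with (EC.4), (EC.5), and $\hat s_v\le\xi_v$ gives
$$
\hat O_{i,t}\ge\hat Z_{u-1}+\xi_u+\cdots+\xi_t\ge\hat Z_{t-1}+\xi_t.\qquad∎
$$

**Proof of Proposition 1.** By construction, $O_{i,t}\le\hat O_{i,t}$ and $Z_t\ge\hat Z_t$. The monotonicity following (3) gives
$$
C\le A+\sum_{t=1}^T(bw_tD_t-F_t),\qquad F_t:=P_t\hat s_t-\sum_ie_iW_{t+d_i}\,\hat o_{i,t+d_i}.
$$
There are three kinds of period.

*No hit.* Here $\hat s_t=Z_t-\hat Z_{t-1}<\xi_t$. By Lemma 2, $Z_t<\min_i\hat O_{i,t}$, and this minimum is the cumulative delivery to the store. Stock is left over, so $s_t=D_t$. Consequently $\hat s_t\ge Z_t-Z_{t-1}=D_t$, and $F_t=\delta_t\hat s_t\ge\delta_tD_t$.

*A hit retiring $j\ge\tau$.* Here $x_j=x_{j+d_i}=U$, so $F_t=\delta_tU\ge\delta_tD_t$.

*A hit retiring $j<\tau$.* Since $t\ge j$, (EC.1) and (5) give
$$
\frac{F_t}{P_t}=x_j-\sum_ie_i\frac{W_{t+d_i}}{P_t}x_{j+d_i}\ge x_j-\sum_ie_i\frac{W_{j+d_i}}{P_j}x_{j+d_i}=0.
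$$
By (EC.2), it follows that $F_t\ge\delta_tD_t-\delta_jD_t$.

Each rung is retired at most once, so summing over $t$ proves (6). ∎

**Proof of Theorem 1.** *Upper bound.* Optional stopping for nonnegative martingales gives $\mathbb E[D_{\theta_j}]\le\mu$. By (6), under every law in $\mathcal{MAR}(\mu)$ the ladder policy has expected cost at most
$$
\overline{\mathcal J}:=A+b\mu W_1-\mu\sum_{t=\tau}^T\delta_t.
$$

*Lower bound.* We have $R_1<1$. The factor $W_t/P_t=n_t/(b+hn_t)$ is nonincreasing, so induction in (4) shows that $R_t$ is nonincreasing. Hence $S_t=\max\{R_t,\mu/U\}$ defines an obsolescence law, with $S_t=R_t$ for $t<\tau$ and $S_t=\mu/U$ for $t\ge\tau$.

Define
$$
m_t:=P_tS_t-W_t\sum_ie_iS_{t-d_i}.
$$
Then $m_t=0$ for $t<\tau$. If $\tau\le T$, then $m_\tau=P_\tau(\mu/U-R_\tau)\ge0$. For $\tau\le t\le T$,
$$
\frac{m_t}{w_t}=\frac{b\mu}U-n_t\sum_ie_i\Big(S_{t-d_i}-\frac\mu U\Big)\tag{EC.6}
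$$
is nondecreasing, so $m_t\ge0$.

The minimum in Lemma 1 equals $bw_t-(m_t)_+/S_t$. Every policy therefore has expected cost at least
$$
\underline{\mathcal J}:=b\mu W_1-U\sum_{t=\tau}^Tm_t.
$$
Substituting (EC.6) shows that $\underline{\mathcal J}$ is the right side of (7).

*The bounds coincide.* Collecting the coefficient of each $S_t$ and applying (5),
$$
U\sum_{t=\tau}^Tm_t=\sum_{t=1}^Tm_tx_t=-A+\sum_{t=1}^TS_t\Big(P_tx_t-\sum_ie_iW_{t+d_i}x_{t+d_i}\Big)=-A+\mu\sum_{t=\tau}^T\delta_t.
$$
Thus $\underline{\mathcal J}=\overline{\mathcal J}$. The last assertion holds because the ladder policy observes only sales. ∎

**Proof of Corollary 1.** For $T=\infty$, recursion (5) becomes
$$
x_t=\frac{\sum_ie_i\gamma^{d_i}x_{t+d_i}}{h+(1-\gamma)b}.
$$
Its coefficients are constant and sum to less than one. Hence $x_{\tau-1}\le U$, and backward induction gives $x_t\le x_{t+1}$. The position formula is (EC.4) with $J=[j-1]$. With one supplier, $R_t=\rho^{\lceil t/d\rceil}$ for $t\ge1$ and $\tau=md+1$. Substitution in (5) and (7) gives part 2. ∎

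## EC.3. Multiple Sources and Backlogging

Throughout this section, $K$ denotes a constant that may change from line to line. It does not depend on $T$, the demand law, or the seed. The inequality $\mathcal J\le\mathcal J^{\rm var}$ follows from $D_T^2\le UD_T$ on $[0,U]$.

A change of variables and Fubini's theorem turn (8) into
$$
\int_0^1\frac\eta u\,\lambda\Big(\frac\eta u\Big)du=\eta\log\frac U\mu,\qquad\int_0^1\psi\Big(\frac\eta u\Big)du=\psi(\eta)-\eta\log\frac U\mu.\tag{EC.7}
$$
Let $\varphi(g):=\psi(g)+g\lambda(g)$, a bounded function with finitely many steps. Convexity of $\psi$ and (EC.7) give
$$
a_r+\lambda(g)g_r\ge\varphi(g)\ \text{ for every mode }r,\qquad\sum_{t=1}^T\varphi(G_t)\ge T\psi(\eta)-K.\tag{EC.8}
$$

### EC.3.1. The lower bound

**Proof of the lower bound in Theorem 2.** Since $\mathcal J\ge0$, we may assume that $T$ is large. Use the obsolescence law with
$$
S_t:=\exp\Big(-\int_\eta^{G_t}\frac{\lambda(g)}g\,dg\Big)\ge\frac\mu U.
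$$
For $0\le d\le\bar d$ and $t>d$,
$$
\frac{S_{t-d}}{S_t}-1\ge\int_{G_{t-d}}^{G_t}\frac{\lambda(g)}g\,dg\ge\lambda(G_t)\log\frac{n_t+d}{n_t}\ge\frac{d\,\lambda(G_t)}{n_t+\bar d}.
$$
Moreover, $\lambda(G_t)>0$ only if $n_t>\eta T/\bar g$. It follows that $S_{t-1}-S_t\le K/T$ for all $t$, and that
$$
(n_t-\bar d)_+\Big(\frac{S_{t-d}}{S_t}-1\Big)\ge d\,\lambda(G_t)-\frac KT,\qquad t>d.\tag{EC.9}
$$

By (EC.8) and (EC.9), in settings (a) and (b) it suffices to prove
$$
\mathbb E[C]\ge\mu\sum_{t=\bar d+1}^{T-\bar d}\min_r\Big\{a_r+(n_t-\bar d)\sum_ie_i\Big(\frac{S_{t-d_{i,r}}}{S_t}-1\Big)\Big\}.\tag{EC.10}
$$

*Setting (a).* Inequality (EC.10) follows from Lemma 1, whose summands are nonnegative.

*Setting (b).* For $u\ge0$, let $t_0(u)$ be the first period in which cumulative demand exceeds $u$. Let $t_i(u)$ be the first date with $O_{i,t}>u$. Use the value $T+1$ when there is no such time. With $t_*:=\max\{t_0,\max_it_i\}$,
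$$
C=\int_0^\infty\Big[b(t_*-t_0)+\sum_ie_i(t_*-t_i)\Big]du,
$$
and every term is nonnegative.

Fix $t\le T-\bar d$, and fix $u$ with $t_0(u)=t$ on the surviving path. Such $u$ form an interval of length $\mu/S_t$. Let $\bar t_i$ be the value of $t_i(u)$ on the surviving path, and put
$$
\omega:=\max_i\big(\min\{\bar t_i-t,\ d_i\}\big)_+.
$$

With probability $S_t$, demand survives through period $t$. Orders of process $i$ dated up to $t+d_i$ then agree with the surviving path, so $t_*-t_0\ge\omega$.

Next suppose $d_i>\omega$, which implies $\bar t_i\le t+\omega$. With probability $S_{t+\omega-d_i}-S_t$, demand survives through period $t+\omega-d_i$ but not through period $t$. On this event $t_i=\bar t_i$ and $t_*=T+1$, so $t_*-t_i\ge n_t-\bar d$.

The expected integrand is therefore at least $S_t$ times the expression in braces in (EC.10) for the mode with wait $\omega$. Integrating over $u$ proves (EC.10).

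*Setting (c).* A mode with supplier $i$ and wait $\omega<d_i$ has exposure $h(d_i-\omega)$ and cost at least $\psi(0)-b(d_i-\omega)$. Hence $h\lambda\le b$.

For a constant $K_1$, define $\nu_t:=hS_t(\lambda(G_t)-K_1/T)_+$ for $2\le t\le T$, and $\nu_t:=0$ otherwise. By (EC.9), $S_{t-1}-S_t\le K/T$, and $S_t\ge\mu/U$, we can choose $K_1$ so that, for large $T$,
$$
\nu_t\le h(n_t-\bar d)_+(S_{t-1}-S_t)\quad(t\le T),\qquad\nu_{t+1-d_i}+c_i(S_t-S_{t+1})\le bS_t\quad(t<T).\tag{EC.11}
$$

Let $I_t$ be net inventory at the end of period $t$ on the surviving path, with $I_0=0$. If demand first vanishes in period $t$, net inventory from period $t+\bar d$ onward is at least
$$
I_{t-1}+\sum_i\sum_{u=t}^{t+d_i-1}\bar o_{i,u}.
$$
We count purchases and backlog while demand survives, and holding after it vanishes. The first inequality in (EC.11) then gives
$$
\mathbb E[C]\ge\sum_{i,t}p_{i,t}\bar o_{i,t}+\sum_t\big[bS_t(-I_t)_++\nu_{t+1}I_t\big],\qquad p_{i,t}:=c_iS_t+\sum_{u=t-d_i+1}^t\nu_u.
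$$

Put $p_t:=\min\{\min_ip_{i,t},\ bn_t\mu/U\}$ and $p_{T+1}:=0$. We claim that
$$
0\le\nu_{t+1}+p_t-p_{t+1}\le bS_t.\tag{EC.12}
$$
This is immediate for $t=T$. For $t<T$, each sequence $p_{i,\cdot}$ satisfies (EC.12) by the second inequality in (EC.11). The sequence $bn_t\mu/U$ can attain the minimum only when $n_t\le K$. There $\nu$ vanishes, so this sequence also satisfies (EC.12). Using the minimizer at $t+1$ for the upper bound and the minimizer at $t$ for the lower bound proves the claim.

Since $\sum_i\bar o_{i,t}=\mu/S_t+I_t-I_{t-1}$, summation by parts and (EC.12) give
$$
\mathbb E[C]\ge\mu\sum_t\frac{p_t}{S_t}+\sum_t\big[bS_t(-I_t)_++(\nu_{t+1}+p_t-p_{t+1})I_t\big]\ge\mu\sum_t\frac{p_t}{S_t}.
$$
Both $S_t$ and $\lambda(G_t)$ are nonincreasing. Hence, outside a bounded number of periods,
$$
\frac{p_t}{S_t}\ge\min_i\{c_i+hd_i\lambda(G_t)\}-\frac KT.
$$
Now (EC.8) completes the proof. ∎

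### EC.3.2. The upper bound

**Proof of the upper bound in Theorem 2.** Fix the seed and a nonnegative martingale with $\mathbb E[D_T^2]\le\mu U$. Let $a(t)$ and $g(t)$ be the cost and exposure of the scheduled mode. The line operating in period $t$ has exposure at most $g(t)$, and at most $m+1$ lines are ever used.

Let $M:=\max_{0\le t\le T}D_t$. Doob's $L^2$ inequality gives $\mathbb E[M]\le2\sqrt{\mu U}$. By (9),
$$
\sigma_k\le y_k'\le\max\{\sigma_k,D_t\},\tag{EC.13}
$$
so no cell ever holds more than $M$.

For the operating mode $r$, put $\beta_k:=\sum_{i:d_{i,r}\ge k}e_i$. Then $\sum_k\beta_k=g_r$. Each $\beta_k$ with $k\le N$ is positive, because the largest $d_{i,r}$ is attained by an outside supplier.

*Step 1: job accounting.* The service date of a job exceeds the date of its order for process $i$ by the number of stalls after it enters cell $d_{i,r}$. Orders placed after assignment carry the service date. Upstream orders therefore never have later dates than downstream orders, and (1) holds.

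It also follows that each stall in cell $k$ accounts for a holding cost of at most $\beta_k$. The same bound applies to jobs still in the line after period $T$, counting only stalls up to $T$. Actual cumulative sales are at least the cumulative sales planned through jobs, which can only lower the cost. An open line admits at most $D_t$ jobs in period $t$. Thus
$$
C\le\sum_ta(t)D_t+\sum_t\Big[a_{r_0}(D_t-y_{1,t})_++\sum_k\beta_k\sigma_{k,t}\Big],\tag{EC.14}
$$
where the bracket is zero while mode $r_0$ is operating.

*Step 2: stalls.* In period $t$, define
$$
z_k:=\max\{y_k,D_{t-1}\},\qquad z_k':=\max\{y_k',D_t\},\qquad\Delta_t:=\sum_k|z_k-z_k'|.
$$
By (EC.13), $z_k'$ lies between $D_t$ and $z_k$, and $z_k'-D_t=(\sigma_k-D_t)_+$.

Put $\ell_k:=\min\{D_t,\sigma_k\}$. Equation (9) gives $\sigma_k\le(y_k-D_t)_++\ell_{k-1}$. Hence
$$
\ell_k-\ell_{k-1}\le(y_k-D_t)_+-(z_k'-D_t)\le|z_k-z_k'|.
$$
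It follows that $\ell_k\le\Delta_t$, and therefore
$$
\sigma_k\le(z_k'-D_t)+\Delta_t,\qquad\text{and}\qquad z_k'>D_t\ \Longrightarrow\ \Delta_t\ge D_t.\tag{EC.15}
$$

*Step 3: shortfalls.* For an open line, (9) gives $y_k'\ge\min\{y_{k+1},D_t\}$. Consequently
$$
(D_{t+1}-y_{k,t+1})_+\le(D_t-y_{k+1,t})_++(D_{t+1}-z_{k,t+1})_+.
$$
The last term is at most the contribution of cell $k$ to $\Delta_{t+1}$. Iterate this inequality back to cell $N+1$ or to the line's first period. The total shortfall in cell 1 while the line is open is then at most $\bar dM$ plus the sum of $\Delta_t$ over those periods.

For a closed line, all jobs can advance together in at most $N$ periods before the line is empty. In any other period, the first cell with $\sigma_k>0$ has $f_k=D_t$. The total mass of moves after closure is at most $N^2M$. Hence total demand while the line is closed is at most $(N+N^2)M$.

Together with (EC.14) and (EC.15), these bounds give
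$$
C\le\sum_ta(t)D_t+\sum_t\Big[\sum_k\beta_k(z_{k,t}'-D_t)+K\Delta_t\Big]+KM.\tag{EC.16}
$$

*Step 4: an entropy potential.* Define
$$
H(z,D):=z-D+D\log(D/z),\qquad H(z,0):=z.
$$
For $D>0$, this function is minimized at $z=D$, and $|\partial_zH|\ge s/(D+s)$ at distance $s$ from $D$. So moving $z$ a distance $\epsilon$ toward $D$, without passing it, lowers $H$ by at least $\epsilon^2/(2(D+\epsilon))$. This also holds for $D=0$.

Set
$$
B_t:=\sum_k\beta_kH(z_k',D_t),\qquad\Gamma_t:=\sum_k\beta_k\big[H(z_k,D_t)-H(z_k',D_t)\big].
$$
Some cell moves by at least $\Delta_t/\bar d$. Hence, for a constant $c_0>0$ and with $0/0:=0$,
$$
\Gamma_t\ge\frac{c_0\Delta_t^2}{D_t+\Delta_t},\qquad H(D_{t-1},D_t)\ge\frac{(D_t-D_{t-1})^2}{4M}.\tag{EC.17}
$$

When $D_{t-1}>0$, direct calculation gives
$$
H(z_k,D_t)=H(z_k,D_{t-1})+H(D_{t-1},D_t)+(D_t-D_{t-1})\log\frac{D_{t-1}}{z_k}.
$$
The last term has conditional absolute mean at most $2z_k$ and conditional mean zero. When $D_{t-1}=0$, we have $D_t=0$ almost surely and the term is absent.

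The value $z_k$ in period $t$ is the previous period's $z_k'$. An empty line has zero potential, so replacing it does not change the potential. With $\varepsilon_t:=\mathbb E[H(D_{t-1},D_t)]$ and $B_0:=0$, we obtain
$$
\mathbb E[B_t+\Gamma_t]\le\mathbb E[B_{t-1}]+g(t)\varepsilon_t.
$$
Multiplying by $n_t$ and summing gives
$$
\sum_t\mathbb E[B_t+n_t\Gamma_t]\le\sum_tn_t\,g(t)\,\varepsilon_t.\tag{EC.18}
$$
The $\varepsilon_t$ are nonnegative and telescope. Jensen's inequality under the density $D_T/\mu$ yields
$$
\sum_t\varepsilon_t=\mathbb E\Big[D_T\log\frac{D_T}\mu\Big]\le\mu\log\frac{\mathbb E[D_T^2]}{\mu^2}\le\mu\log\frac U\mu.\tag{EC.19}
$$

*Step 5: charging excess stock.* We have
$$
\sum_k\beta_k(z_k'-D_t)=B_t+\sum_k\beta_kD_t\log(z_k'/D_t),
$$
where the last sum is zero if $D_t=0$. If that sum is nonzero, (EC.15) and (EC.17) give $\Gamma_t\ge c_0D_t/2$. Apply the inequality $\log y\le\alpha+ye^{-\alpha}$ with $\alpha=c_0n_t/(4\bar g)$. In all cases,
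$$
\sum_k\beta_k(z_k'-D_t)\le B_t+\tfrac12n_t\Gamma_t+\bar gM\,e^{-c_0n_t/(4\bar g)}.\tag{EC.20}
$$
The last term sums over $t$ to at most $KM$.

*Step 6: charging adjustments.* Call period $t$ *late* if $n_t<\eta T/(2\bar g)$. Since $D_t+\Delta_t\le(\bar d+1)M$, (EC.17) and the arithmetic–geometric mean inequality give
$$
K\Delta_t\le\tfrac12n_t\Gamma_t+K'M/T\qquad\text{if $t$ is not late,}\tag{EC.21}
$$
for another constant $K'$. For late periods, use
$$
\Delta_t\le\sum_k|z_k-D_{t-1}|-\sum_k|z_k'-D_t|+\bar d\,|D_t-D_{t-1}|.
$$
The first two sums telescope over time. The second inequality in (EC.17) then gives
$$
K\sum_{t\text{ late}}\Delta_t\le\frac{\eta T}2\sum_{t\text{ late}}H(D_{t-1},D_t)+K'M.\tag{EC.22}
$$

*Step 7: conclusion.* Insert (EC.20)–(EC.22) into (EC.16) and apply (EC.18):
$$
\mathbb E[C]\le\mu\sum_ta(t)+\sum_t\Big[n_tg(t)+\frac{\eta T}2\mathbf 1\{t\text{ late}\}\Big]\varepsilon_t+K.
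$$
Averaging over the seed replaces $a(t)$ by $\psi(G_t)$ and $g(t)$ by $\min\{G_t,\bar g\}$. Each bracket is then at most $\eta T$. By (EC.19) and (EC.7),
$$
\mathbb E[C]\le\mu T\int_0^1\psi\Big(\frac\eta u\Big)du+\mu T\eta\log\frac U\mu+K=\mu\psi(\eta)\,T+K.\qquad∎
$$

**Proof of Corollary 2.** In the three cases, the frontier $\psi(G)$ is, respectively,
$$
c+(b-c)\Big(1-\frac Gg\Big)_+,\qquad b\Big(L+1-\frac Gh\Big)_+,\qquad c_2+(b-\kappa)\Big(d_1-\frac Gh\Big)_++\kappa\Big(d_2-\frac Gh\Big)_+.
$$
Equation (8) gives $\eta=g(\mu/U)^{g/(b-c)}$, $\eta=h(L+1)(\mu/U)^{h/b}$, and $\eta=hy$. Theorem 2 then gives the stated limits. ∎
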